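\documentclass[a4paper,10pt]{amsart}

\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\gap}{\operatorname{gap}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\newtheorem{remarks}[definition]{Remarks}
\newtheorem{example}[definition]{Example}

\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{known_results}[definition]{Known Results}
\newtheorem*{problem}{Problem}

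\numberwithin{equation}{section}

\begin{document}

\title[Asymptotic periodicity of positive operators]{Asymptotic periodicity of positive operators without growth conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T$ be a positive operator with spectral radius $1$ on a complex Banach lattice. We prove that either the spectrum of $T$ contains the unit circle, or there is a period $p$ such that $\|T^{n+p}-T^n\|/\|T^n\|\to 0$. No growth condition on the powers or on the resolvent is needed. Corresponding ratio limit theorems hold for all positive orbits and matrix coefficients which do not decay exponentially. These results follow from a decomposition of positive orbits which characterises the peripheral spectrum. It contains Dobrick's recent cyclicity theorem, and it yields a Harnack inequality with Gaussian remainder. By the same method we obtain a logarithmic estimate of Li--Yau--Hamilton type for the time derivative of every positive bounded analytic semigroup.
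\end{abstract}

\maketitle

\section{Introduction and preliminaries}

Perron--Frobenius theory makes two assertions about a non-negative matrix with spectral radius $1$. The first is spectral: the eigenvalues of modulus $1$ form a union of groups of roots of unity. The second is dynamical: after division by their size, the powers of the matrix become periodic.

For a positive operator $T$ on a complex Banach lattice with spectral radius $r(T)=1$, the first assertion says that the \emph{peripheral spectrum} $\sigma_{\per}(T):=\sigma(T)\cap\bbT$ is a union of subgroups of the unit circle $\bbT$, i.e.\ that it is \emph{cyclic}. For more than fifty years this was known only under additional hypotheses, most of them growth conditions on $T$ or on its resolvent; see Lotz \cite{Lotz}, Krieger \cite{Krieger} and Gl\"uck \cite{Gluck2016,Gluck2018}. Dobrick \cite{Dobrick} has recently proved it in general. The present article takes up the second assertion.

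\begin{problem}
Suppose that $\sigma(T)$ does not contain all of $\bbT$. Are the powers of $T$ asymptotically periodic relative to their own size, whatever their growth?
\end{problem}

The bilateral shift shows why the case $\bbT\subset\sigma(T)$ is excluded. Our first main result gives a positive answer. We write $\Gamma_d$ for the group of $d$-th roots of unity; further notation is collected at the end of this section.

\begin{theorem}\label{thm:ratio}
Let $E$ be a complex Banach lattice and let $T\in\calL(E)$ be positive with $r(T)=1$ and $\bbT\not\subset\sigma(T)$. Then $\sigma_{\per}(T)\subset\Gamma_p$ for some $p\in\bbN$, and for every such $p$ the following holds as $n\to\infty$:
\begin{itemize}
\item[(a)] $\|T^{n+p}-T^n\|/\|T^n\|\to0$. In particular, $\|T^{n+p}\|/\|T^n\|\to1$.
\item[(b)] If $x\in E_+$ and $\|T^nx\|^{1/n}\to1$, then $\|T^{n+p}x-T^nx\|/\|T^nx\|\to0$.
\item[(c)] If $x\in E_+$, $x'\in E'_+$ and $\langle x',T^nx\rangle^{1/n}\to1$, then
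\[
\frac{\langle x',T^{n+p}x\rangle}{\langle x',T^nx\rangle}\to1 .
\]
\end{itemize}
Assertions \textup{(b)} and \textup{(c)} also hold along every subsequence on which their hypothesis holds.
\end{theorem}

If $\sigma_{\per}(T)=\{1\}$, then (a) says that the roots in Gelfand's formula may be replaced with ratios, and (b) says that the power method produces an approximate eigenvector. The theorem is not a formal consequence of the location of the spectrum: (a) fails for operators on Hilbert spaces, and even for completely positive maps, with peripheral spectrum $\{1\}$ (Example~\ref{ex:hilbert}).

Behind Theorem~\ref{thm:ratio} lies a decomposition of positive orbits, which is our second main result.

\begin{theorem}\label{thm:splitting}
Let $E$ be a complex Banach lattice and let $T\in\calL(E)$ be positive with $r(T)=1$. For a finite set $D\subset\bbN$ the following are equivalent:
\begin{itemize}
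\item[(i)] $\sigma_{\per}(T)\subset\bigcup_{d\in D}\Gamma_d$.
\item[(ii)] There are $c>0$, a subexponential sequence $(s_n)$ and an exponentially small sequence $(\varepsilon_n)$ such that, for all $x\in E_+$ and $n\in\bbN$,
\[
T^nx=\sum_{d\in D}\Big(\frac{I+T^d}{2}\Big)^{\lfloor cn\rfloor}w_d+v
\]
for some $w_d,v\in E_+$ with $\|w_d\|\le s_n\|x\|$ and $\|v\|\le\varepsilon_n\|x\|$.
\end{itemize}
Moreover, if $\bbT\not\subset\sigma(T)$, then $D(T):=\{d\in\bbN|\,\Gamma_d\subset\sigma(T)\}$ is finite and satisfies these conditions.
\end{theorem}

The last sentence of the theorem contains the cyclicity of $\sigma_{\per}(T)$. That result is Dobrick's; our proof is independent of his and needs neither ultrapowers nor subharmonicity. The additional information lies in the positivity of the vectors $w_d$. Up to an exponentially small error, a positive orbit is a positive superposition of binomial profiles in time. It therefore cannot oscillate quickly, not even at times when it is much smaller than $\|T^n\|$. Theorem~\ref{thm:harnack} expresses this as a Harnack inequality.

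The method also works in continuous time. If $(S(t))_{t\ge0}$ is a positive bounded analytic semigroup on any Banach lattice and $F(t)=\langle x',S(t)x\rangle$ for positive unit vectors $x$ and $x'$, then $F$ vanishes identically or
\[
t\,|F'(t)|\le C\,F(t)\log\frac{eM}{F(t)}\qquad(t>0),
\]
where $M$ is a bound for $\|S(t)\|$ and $\|tS'(t)\|$, and $C$ depends only on $M$ (Theorem~\ref{thm:semigroup}). For heat kernels this gives an estimate of $\partial_t\log p_t$ with an absolute constant on every Riemannian manifold.

The paper is arranged as follows. Section~\ref{section:known} reviews earlier work and names the ideas that we borrow. Theorem~\ref{thm:splitting} is proved in Section~\ref{section:splitting}. Section~\ref{section:harnack} contains the Harnack inequality, the proof of Theorem~\ref{thm:ratio}, and consequences for complete orbits and for resolvent growth. Semigroups are treated in Section~\ref{section:semigroups}. Two elementary facts about binomial distributions are proved in the appendix.

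We finish with some notation. Our reference for Banach lattices is \cite{Schaefer}. We use the Riesz decomposition property, the representation of principal ideals as spaces $C(K;\bbC)$, and the fact that each $x\in E$ has the form $x_1-x_2+ix_3-ix_4$ with $0\le x_j\le|x|$. The positive cones of $E$ and of its dual are $E_+$ and $E'_+$, and $R(\lambda,T):=(\lambda-T)^{-1}$. We let $\bbN=\{1,2,\dots\}$.

A sequence $(s_n)$ in $[0,\infty)$ is \emph{subexponential} if $\limsup s_n^{1/n}\le1$, and \emph{exponentially small} if $\limsup s_n^{1/n}<1$. The product of a subexponential and an exponentially small sequence is exponentially small. We set
\[
M_n:=\max_{0\le j\le n}\|T^j\|.
\]
If $r(T)=1$, then $(M_{Kn})_n$ is subexponential for each $K\in\bbN$. This is all we shall know about the growth of $T$.

A \emph{probability polynomial} is a polynomial $f$ with non-negative coefficients and $f(1)=1$. If $\deg f\le n$, then $\|f(T)\|\le M_n$ and $0\le f(T)\le I+T+\dots+T^n$. If $f$ is not a monomial, $\gap(f)$ denotes the greatest common divisor of the differences of the exponents occurring in $f$. Finally, $Q_d(z):=(1+z^d)/2$.

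\section{What is known about the powers of a positive operator?}\label{section:known}

For matrices, asymptotic periodicity can be read off from cyclicity and the Jordan normal form; precise expansions are given in \cite{FriedlandSchneider}. A Laurent expansion serves the same purpose when the peripheral spectrum consists of poles of the resolvent. Beyond this case, the closest results that we know of are the following.

\begin{known_results}\label{known:operators}
Let $T$ be a bounded operator on a complex Banach space with $r(T)=1$.
\begin{itemize}
\item[(a)] If $T$ is a positive operator on a Banach lattice, then $\sigma_{\per}(T)$ is cyclic.
\item[(b)] If $T$ is power bounded and $\sigma_{\per}(T)\subset\Gamma_p$, then $\|T^{n+p}-T^n\|\to0$.
\item[(c)] If $\sigma_{\per}(T)=\{1\}$ and $\|T^n\|\le\mu_n$, where $\mu_{n+1}/\mu_n\to1$, then we have $\|T^{n+1}-T^n\|=o(\mu_n)$.
\end{itemize}
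\end{known_results}

Assertion (a) is \cite[Theorem~1.2]{Dobrick}. Its proof combines Vesentini's theorem on the subharmonicity of the spectral radius with a construction of rotationally self-similar minorants. The earlier partial results are surveyed in \cite[Section~2]{Gluck2018}. Assertion (b) is the theorem of Katznelson and Tzafriri \cite{KT}, and (c) is due to Allan and Ransford \cite{AllanRansford}. In (c) the regularity of the majorant is a hypothesis; Theorem~\ref{thm:ratio}(a) shows that for positive operators the sequence $\|T^n\|$ has this regularity by itself. Neither (b) nor (c) compares an orbit with its own size, which may be far below $\|T^n\|$.

Relative estimates of this kind are known for special classes of matrices.

\begin{known_results}\label{known:ratios}
\leavevmode
\begin{itemize}
\item[(a)] Let $P$ be an irreducible Markov matrix on a countable set, and assume that $P^N\ge\varepsilon I$ and $P^{N+1}\ge\varepsilon I$ for some $N\in\bbN$ and $\varepsilon>0$. Then $P^{n+1}(i,j)/P^n(i,j)$ converges to $\rho:=\lim_nP^n(i,j)^{1/n}$.
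\item[(b)] If $P$ is a finite symmetric non-negative matrix and $x,y$ are non-negative unit vectors in $\ell^2$, then $\langle y,P^nx\rangle^{1/n}$ is non-decreasing along the even and along the odd integers $n\ge1$.
\end{itemize}
\end{known_results}

Results of type (a) go back to Kingman and Orey \cite{KingmanOrey}; see also Gerl \cite{Gerl} and Kesten \cite{Kesten}. Assertion (b) was proved by Sa\u{g}lam \cite{Saglam}, who also obtained a near log-convexity property of these sequences. Theorem~\ref{thm:ratio}(c) replaces both the lower bounds and the symmetry by a spectral condition.

The idea of extracting many factors $(I+T)/2$ from $T^n$ comes from the zero-two law of Ornstein and Sucheston \cite{OrnsteinSucheston} and Foguel \cite{Foguel}. In probability theory it is known as extraction of a Bernoulli part \cite{McDonald}. The classical argument applies to contractions and uses infima of powers of $T$. In our situation all these infima can vanish (Remark~\ref{rem:noise}), and the powers may grow at any subexponential rate. We therefore take infima of the vectors in an orbit, and we separate two kinds of remainders: one is controlled by the norm, the other by the order.

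None of the results quoted in this section is used in our proofs.

\section{Splitting of orbits and the peripheral spectrum}\label{section:splitting}

Throughout this section and the next, $T$ is a positive operator on a complex Banach lattice $E$ and $r(T)=1$. It is convenient to allow more general polynomials than those in Theorem~\ref{thm:splitting}.

\begin{definition}\label{def:splitting}
Let $\calF$ be a finite set of probability polynomials. We say that $T$ \emph{splits along} $\calF$ if there are $c>0$, a subexponential sequence $(s_n)$ and an exponentially small sequence $(\varepsilon_n)$ such that, for all $x\in E_+$ and $n\in\bbN$,
\[
T^nx=\sum_{f\in\calF}f(T)^{\lfloor cn\rfloor}w_f+v
\]
for some $w_f,v\in E_+$ with $\|w_f\|\le s_n\|x\|$ and $\|v\|\le\varepsilon_n\|x\|$. For a finite set $D\subset\bbN$, splitting along $D$ means splitting along $\{Q_d|\,d\in D\}$.
\end{definition}

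\begin{remarks}\label{rem:splitting}
(a) The constant $c$ may be decreased, since surplus factors $f(T)$ can be absorbed into $w_f$. The set $\calF$ may be enlarged.

(b) Only large $n$ matter, since we can take $v=T^nx$ for the others. It also suffices to treat the multiples $n=Nm$ of a fixed $N$. For general $n$, put $m=\lfloor n/N\rfloor$, decompose $T^{Nm}(T^{n-Nm}x)$ and decrease $c$.
\end{remarks}

We first decompose a single block of $N$ time steps. Fix $N\in\bbN$ and $\lambda\in\bbT$, and set $B:=(I+\overline\lambda T)/2$. Consider the alphabet $\Sigma=\Sigma_1\cup\Sigma_2\cup\Sigma_3$, where
\[
\Sigma_1:=\{(i,j)|\,0\le i<j\le N,\ \lambda^{j-i}\ne1\}
\]
and where $\Sigma_2$ and $\Sigma_3$ are two disjoint copies of $\{0,\dots,N\}$. Note that $|\Sigma|\le(N+2)^2$. To each letter $a$ we attach a probability polynomial:
\begin{align*}
f_a(z)&:=\tfrac12\big(z^{N-i}+z^{N-j}\big)=z^{N-j}Q_{j-i}(z)&&\text{if }a=(i,j)\in\Sigma_1,\\
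f_a(z)&:=z^{N-i}&&\text{if $a\in\Sigma_2\cup\Sigma_3$ is a copy of $i$.}
\end{align*}

\begin{lemma}\label{lem:block}
For each $x\in E_+$ there are vectors $x_a\in E_+$, $a\in\Sigma$, such that:
\begin{itemize}
\item[(a)] $T^Nx=\sum_{a\in\Sigma}f_a(T)x_a$.
\item[(b)] $\sum_{a\in\Sigma}x_a=Q_1(T)^Nx$.
\item[(c)] $\sum_{a\in\Sigma_2}x_a\le N\sum_{a\in\Sigma_1}x_a$.
\item[(d)] $\sum_{a\in\Sigma_3}x_a\le|B^Nx|$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $q_i:=2^{-N}\binom Ni T^ix$ for $0\le i\le N$. Then
\[
\sum_iT^{N-i}q_i=T^Nx,\qquad\sum_iq_i=Q_1(T)^Nx,\qquad\sum_i\overline\lambda^{\,i}q_i=B^Nx .
\]
We claim that
\begin{align}\label{eq:overlap}
\sum_iq_i\le\Big|\sum_i\overline\lambda^{\,i}q_i\Big|+2\sum_{(i,j)\in\Sigma_1}q_i\wedge q_j .
\end{align}
All terms lie in the principal ideal generated by $\sum_iq_i$, so it is enough to check this for non-negative numbers $q_i$. Let $q_l$ be a largest one and let $J:=\{i|\,\lambda^i\ne\lambda^l\}$. The modulus in \eqref{eq:overlap} is at least $\sum_iq_i-2\sum_{i\in J}q_i$, and $q_i=q_i\wedge q_l$ for $i\in J$. This proves the claim.

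For $a=(i,j)\in\Sigma_1$ define $x_a:=\frac2N(q_i\wedge q_j)$. Let
\[
r_i:=q_i-\frac12\sum_{a\in\Sigma_1,\ a\text{ contains }i}x_a .
\]
Each index belongs to at most $N$ pairs, so $0\le r_i\le q_i$. Moreover,
\[
\sum_{a\in\Sigma_1}f_a(T)x_a=\sum_iT^{N-i}(q_i-r_i)\qquad\text{and}\qquad\sum_{a\in\Sigma_1}x_a=\sum_i(q_i-r_i).
\]
By \eqref{eq:overlap} we have $\sum_ir_i\le N\sum_{a\in\Sigma_1}x_a+|B^Nx|$. The Riesz decomposition property thus yields $r_i',r_i''\in E_+$ with $r_i=r_i'+r_i''$ and
\[
\sum_ir_i'\le N\sum_{a\in\Sigma_1}x_a,\qquad\sum_ir_i''\le|B^Nx|.
\]
Assign $r_i'$ to the copy of $i$ in $\Sigma_2$ and $r_i''$ to its copy in $\Sigma_3$. Then (a)--(d) hold.
\end{proof}

The vectors $x_a$ do not depend linearly on $x$. When we iterate the lemma, norm estimates must therefore be summed word by word, and it matters that the size of the alphabet is only polynomial in $N$. Order estimates, in contrast, can be added up without loss.

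\begin{proposition}\label{prop:one-point}
Let $\lambda\in\bbT\setminus\sigma(T)$. Then $T$ splits along a finite set $D\subset\bbN$ such that $\lambda^d\ne1$ for all $d\in D$.
\end{proposition}

\begin{proof}
\emph{Step 1. We choose the block length.} On the closed unit disk, $|1+\overline\lambda z|/2$ attains the value $1$ only at $z=\lambda$. Hence $r(B)<1$, and we can fix $N$ such that
\begin{align}\label{eq:choice}
(N+2)^2M_N\|B^N\|^{1/2}\le\tfrac12 .
\end{align}
In particular $\|B^N\|\le1$. Let $D:=\{d\in\bbN|\,d\le N,\ \lambda^d\ne1\}$.

\emph{Step 2. We iterate Lemma~\ref{lem:block}.} Let $x\in E_+$. Define $x_\alpha\in E_+$ for words $\alpha\in\Sigma^m$ recursively: the vectors $x_{\alpha a}$, $a\in\Sigma$, are obtained by applying the lemma to $x_\alpha$. For $\alpha=(a_1,\dots,a_m)$ put $f_\alpha:=f_{a_1}\cdots f_{a_m}$. Polynomials in $T$ commute, so induction on $m$ gives
\begin{align}\label{eq:words}
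T^{Nm}x=\sum_{\alpha\in\Sigma^m}f_\alpha(T)x_\alpha\qquad\text{and}\qquad\sum_{\alpha\in\Sigma^m}x_\alpha=Q_1(T)^{Nm}x .
\end{align}
Let $m_l(\alpha)$ be the number of letters of $\alpha$ which belong to $\Sigma_l$.

\emph{Step 3. Words with many letters from $\Sigma_3$ are small in norm.} By Lemma~\ref{lem:block}(b), appending any letter multiplies the norm by at most $M_N$. By (d), appending a letter from $\Sigma_3$ multiplies it by at most $\|B^N\|$. Hence \eqref{eq:choice} implies
\begin{align}\label{eq:norm-small}
\sum_{m_3(\alpha)\ge m/2}\|x_\alpha\|\le(N+2)^{2m}M_N^m\|B^N\|^{m/2}\|x\|\le2^{-m}\|x\|.
\end{align}

\emph{Step 4. Among the other words, those with few letters from $\Sigma_1$ are small in order.} Give the letters of $\Sigma_1$, $\Sigma_2$ and $\Sigma_3$ the weights $\omega_a=\frac12$, $1+\frac1{2N}$ and $1$, respectively, and let $\omega_\alpha$ be the product of the weights of the letters of $\alpha$. By Lemma~\ref{lem:block}(b) and (c),
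\[
\sum_{a\in\Sigma}\omega_ax_{\alpha a}\le Q_1(T)^Nx_\alpha
\]
for each word $\alpha$. As $Q_1(T)$ is linear and positive, it follows by induction that
\[
\sum_{\alpha\in\Sigma^m}\omega_\alpha x_\alpha\le Q_1(T)^{Nm}x .
\]
Fix $\gamma\in(0,\frac14]$ so small that $\theta:=2^{-\gamma}(1+\frac1{2N})^{1/4}>1$. If $m_3(\alpha)<m/2$ and $m_1(\alpha)<\gamma m$, then $m_2(\alpha)>m/4$ and so $\omega_\alpha\ge\theta^m$. The sum of $x_\alpha$ over these words is therefore at most $\theta^{-m}Q_1(T)^{Nm}x$. Together with \eqref{eq:norm-small} this gives
\begin{align}\label{eq:exceptional}
\Big\|\sum_{m_1(\alpha)<\gamma m}x_\alpha\Big\|\le\big(2^{-m}+\theta^{-m}M_{Nm}\big)\|x\|.
\end{align}
Since $N$ and $\theta$ are now fixed, the factor on the right is exponentially small in $m$.

\emph{Step 5. We collect the terms.} Let $W:=I+T+\dots+T^{Nm}$. Its norm is at most $(Nm+1)M_{Nm}$, which is subexponential in $m$. The vector
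\[
v:=\sum_{m_1(\alpha)<\gamma m}f_\alpha(T)x_\alpha
\]
lies between $0$ and $W\sum_{m_1(\alpha)<\gamma m}x_\alpha$. By \eqref{eq:exceptional} its norm is at most $\|x\|$ times an exponentially small sequence which does not depend on $x$.

If $m_1(\alpha)\ge\gamma m$, then some difference $d=j-i\in D$ occurs in at least $k:=\lfloor\gamma m/N\rfloor$ letters of $\alpha$. Choose one such $d=d(\alpha)$. Then $f_\alpha=Q_d^kg_\alpha$ for a probability polynomial $g_\alpha$ of degree at most $Nm$. Set $w_d:=\sum_{d(\alpha)=d}g_\alpha(T)x_\alpha$. By \eqref{eq:words},
\[
T^{Nm}x=\sum_{d\in D}Q_d(T)^kw_d+v\qquad\text{and}\qquad0\le w_d\le WQ_1(T)^{Nm}x .
\]
Thus $\|w_d\|\le(Nm+1)M_{Nm}^2\|x\|$, and Remark~\ref{rem:splitting}(b) completes the proof.
\end{proof}

To pass from one point of the resolvent set to all of them, we combine splittings.

\begin{lemma}\label{lem:operations}
Suppose that $T$ splits along $\calF$.
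\begin{itemize}
\item[(a)] If $T$ also splits along $\calG$, then $T$ splits along $\{fg|\,f\in\calF,\ g\in\calG\}$.
\item[(b)] Suppose that $\calF$ contains no monomial, and choose for each $f\in\calF$ a multiple $d(f)\in\bbN$ of $\gap(f)$. Then $T$ splits along $\{d(f)|\,f\in\calF\}$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) We may use the same $c$ for both splittings. With $k=\lfloor cm\rfloor$, write
\[
T^mx=\sum_{f\in\calF}f(T)^kw_f+v\qquad\text{and}\qquad T^mw_f=\sum_{g\in\calG}g(T)^kw_{f,g}+v_f .
\]
Then
\[
T^{2m}x=\sum_{f,g}(fg)(T)^kw_{f,g}+\Big(\sum_ff(T)^kv_f+T^mv\Big).
\]
Uniformly for $\|x\|\le1$, the norms of the $w_{f,g}$ are subexponential and the norm of the bracket is exponentially small. Now apply Remark~\ref{rem:splitting}(b).

(b) Let $k=\lfloor cn\rfloor$ be large. By Lemma~\ref{lem:bernoulli},
\[
f(T)^kw_f=Q_{d(f)}(T)^{\lfloor\gamma k\rfloor}g_k(T)w_f+h_k(T)w_f ,
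\]
where $g_k(T)$ and $h_k(T)$ are positive, $\|g_k(T)\|\le M_{k\deg f}$ and $\|h_k(T)\|\le h_k(1)M_{k\deg f}$. Since $h_k(1)$ is exponentially small, the last term can be added to $v$. As $\calF$ is finite, Remark~\ref{rem:splitting}(a) gives a common constant for all $f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:splitting}]
\emph{Step 1. If $\bbT\not\subset\sigma(T)$, then $T$ splits along $D(T)$.} The spectrum misses an arc of $\bbT$, so $D(T)$ is finite. By Proposition~\ref{prop:one-point}, $T$ splits along some finite set $D_0\subset\bbN$. Let $G$ be the finite set of all $g\in\bbN\setminus D(T)$ which divide an element of $D_0$. For each $g\in G$ choose $\lambda_g\in\Gamma_g\setminus\sigma(T)$, and let $D_g$ be the set that Proposition~\ref{prop:one-point} provides for $\lambda_g$. By Lemma~\ref{lem:operations}(a), $T$ splits along the polynomials
\[
f=Q_{d_0}\prod_{g\in G}Q_{d_g}\qquad(d_0\in D_0,\ d_g\in D_g).
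\]
Here $q:=\gap(f)$ is the greatest common divisor of $d_0$ and all the $d_g$. If $q\notin D(T)$, then $q\in G$. Since $q$ divides $d_q$, we would obtain $\lambda_q^{d_q}=1$, contrary to the choice of $D_q$. So $\gap(f)\in D(T)$ for each $f$, and Lemma~\ref{lem:operations}(b) proves the claim.

\emph{Step 2. \textup{(i)} implies \textup{(ii)}.} By (i), Step 1 applies. If $g\in D(T)$, then $e^{2\pi i/g}\in\Gamma_d$ for some $d\in D$, so $g$ divides $d$. Use Lemma~\ref{lem:operations}(b) once more.

\emph{Step 3. \textup{(ii)} implies \textup{(i)}.} Let $\mu\in\bbT$ satisfy $\mu^d\ne1$ for all $d\in D$, and put $V:=(I+\overline\mu T)/2$. Then $\|V^j\|\le M_j$. The polynomial $\frac12(1+\overline\mu z)Q_d(z)$ has modulus less than $1$ on the closed unit disk, so $r(VQ_d(T))<1$. We may assume that $c\le1$. For $x\in E_+$ and $k=\lfloor cn\rfloor$ we have
\[
(VT)^nx=\sum_{d\in D}V^{n-k}\big(VQ_d(T)\big)^kw_d+V^nv .
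\]
The right hand side is exponentially small, uniformly for $\|x\|\le1$. Hence $r(VT)<1$. If $\mu$ belonged to $\sigma(T)$, then by the spectral mapping theorem it would belong to $\sigma(VT)$. Thus $\mu\notin\sigma(T)$.
\end{proof}

\begin{corollary}[Dobrick \cite{Dobrick}]
The peripheral spectrum of $T$ is cyclic.
\end{corollary}

\begin{proof}
Either $\sigma_{\per}(T)=\bbT$, or $\sigma_{\per}(T)=\bigcup_{d\in D(T)}\Gamma_d$ by Theorem~\ref{thm:splitting}.
\end{proof}

\begin{remark}\label{rem:noise}
The infima in Lemma~\ref{lem:block} cannot be taken between operators. On $L^2(\{-1,1\}^{\bbN})$ let $T$ be convolution with the product measure whose coordinates have mean $\frac12$. The Walsh functions are eigenvectors, and $\sigma(T)=\{0\}\cup\{2^{-j}|\,j\ge0\}$. The power $T^n$ is convolution with the product measure whose coordinates have mean $2^{-n}$. These measures are mutually singular by the law of large numbers. So $T^n\wedge T^m=0$ for $n\ne m$, although $\sigma_{\per}(T)=\{1\}$.
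\end{remark}

\section{A Harnack inequality and ratio limits}\label{section:harnack}

A binomial distribution varies slowly near its centre, and in its tails it is much smaller than a suitable translate of itself. For operators this has the following consequence.

\begin{lemma}\label{lem:smooth}
Let $S\in\calL(E)$ be positive, let $k,h\in\bbN$ satisfy $\sqrt k\le h\le k/8$, and let $y=Q_1(S)^kw$ for some $w\in E_+$. Then
\[
|S^{h+1}y-S^hy|\le\frac{16h}k\Big(S^hy+e^{-h^2/(2k)}\big(y+S^{2h+1}y\big)\Big).
\]
\end{lemma}

\begin{proof}
With $b(s)=2^{-k}\binom ks$ we have $y=\sum_sb(s)S^sw$ and
\[
S^{h+1}y-S^hy=\sum_{s=0}^{k+1}\big(b(s-1)-b(s)\big)S^{s+h}w .
\]
Multiply the inequality of Lemma~\ref{lem:binomial} by $S^{s+h}w\ge0$ and sum over $s$.
\end{proof}

\begin{theorem}\label{thm:harnack}
Suppose that $\sigma_{\per}(T)\subset\Gamma_p$. There are $c,C>0$ such that
\[
\Big\|\big(|T^{n+p}x-T^nx|-\delta\,T^nx\big)^+\Big\|\le C\,\delta\,M_{2n}\,e^{-c\delta^2n}\|x\|
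\]
whenever $x\in E_+$, $n\in\bbN$ and $Cn^{-1/2}\le\delta\le1$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:splitting}, $T$ splits along $\{p\}$, with a constant $c_0\le1/p$ and an exponentially small sequence $(\varepsilon_n)$. Put
\[
S:=T^p,\qquad k:=\lfloor c_0n/2\rfloor,\qquad h:=\lfloor\delta k/16\rfloor,\qquad m:=n-ph .
\]
If $C$ is large enough, the assumption on $\delta$ forces $k\ge c_0n/4$ and $\delta\sqrt k\ge32$. Then
\[
\sqrt k\le\frac{\delta k}{32}\le h\le\frac k{16}\qquad\text{and}\qquad p(h+1)\le\frac n2 .
\]
In particular $m\ge n/2$ and $\lfloor c_0m\rfloor\ge k$. So $T^mx=y+v$, where $y=Q_1(S)^kw$, $w,v\in E_+$ and $\|v\|\le\varepsilon_m\|x\|$. We apply Lemma~\ref{lem:smooth} and use $0\le y\le T^mx$ to obtain
\[
|T^{n+p}x-T^nx|\le\delta\,T^nx+\delta e^{-h^2/(2k)}\big(T^mx+T^{n+p(h+1)}x\big)+(S^h+S^{h+1})v .
\]
As $h^2/(2k)\ge2^{-13}c_0\delta^2n$, the second term on the right satisfies the required bound. The third has norm at most $2M_n\varepsilon_m\|x\|$. Since $m\ge n/2$, there are $c_1,C_1>0$ with $\varepsilon_m\le C_1n^{-1/2}e^{-c_1n}$. For $n^{-1/2}\le\delta\le1$ this is at most $C_1\delta e^{-c_1\delta^2n}$.
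\end{proof}

We can now prove Theorem~\ref{thm:ratio} with a rate of convergence.

\begin{corollary}\label{cor:rate}
Suppose that $\sigma_{\per}(T)\subset\Gamma_p$. There are $c',C'>0$ with the following property. Let $x\in E_+$ and $x'\in E'_+$ have norm at most $1$, and let $(a_n,b_n)$ be one of the pairs
\begin{gather*}
\big(\|T^n\|,\ \|T^{n+p}-T^n\|\big),\qquad\big(\|T^nx\|,\ \|T^{n+p}x-T^nx\|\big),\\
\big(\langle x',T^nx\rangle,\ |\langle x',T^{n+p}x-T^nx\rangle|\big).
\end{gather*}
If $a_n>0$ and $L_n:=1+\log(M_{2n}/a_n)\le c'n$, then $b_n\le C'\sqrt{L_n/n}\;a_n$.
\end{corollary}

\begin{proof}
Let $c,C$ be as in Theorem~\ref{thm:harnack}, and put $K:=\max(C,c^{-1/2})$ and $c':=K^{-2}$. Since $1\le L_n\le c'n$, the number $\delta:=K\sqrt{L_n/n}$ is admissible in that theorem. Moreover $M_{2n}e^{-c\delta^2n}\le M_{2n}e^{-L_n}\le a_n$. This gives $b_n\le(1+C)\delta a_n$ for the second and third pair. For the first pair we write an arbitrary vector in terms of four positive ones and obtain $b_n\le4(1+C)\delta a_n$.
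\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ratio}]
By Theorem~\ref{thm:splitting} we can take for $p$ the least common multiple of $D(T)$. Let $p$ be any number with $\sigma_{\per}(T)\subset\Gamma_p$, and normalise $x$ and $x'$. In each of the three cases we have $a_n^{1/n}\to1$, in (a) by Gelfand's formula and in (b) and (c) by assumption. Thus $L_n=o(n)$, and Corollary~\ref{cor:rate} gives $b_n/a_n\to0$. The same argument works along subsequences.
\end{proof}

We record two further consequences. The first is a Liouville theorem. Without positivity of the orbit it would fail already for a Jordan block.

\begin{corollary}
Suppose that $\sigma_{\per}(T)\subset\Gamma_p$. Let $(u_j)_{j\in\bbZ}\subset E_+$ satisfy $Tu_j=u_{j+1}$ for all $j$ and $\liminf_{n\to\infty}\|u_{-n}\|^{1/n}\le1$. Then $u_{j+p}=u_j$ for all $j$.
\end{corollary}

\begin{proof}
Fix $j$ and $\delta\in(0,1]$, and apply Theorem~\ref{thm:harnack} to $u_j=T^{n+j}u_{-n}$. The right hand side tends to $0$ along a subsequence, so $|u_{j+p}-u_j|\le\delta u_j$. Let $\delta\downarrow0$.
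\end{proof}

The second concerns resolvent growth. The Neumann series always gives the bound $\|T^n\|\le4\|R(1+\frac1n,T)\|$. A single point of $\bbT$ outside the spectrum improves this by a factor $\sqrt n$.

\begin{corollary}
If $\bbT\not\subset\sigma(T)$, then $\|T^n\|=O\big(n^{-1/2}\|R(1+\tfrac1n,T)\|\big)$. In particular, $\|T^n\|=O(\sqrt n)$ if in addition $\sup_{r>1}(r-1)\|R(r,T)\|<\infty$.
\end{corollary}

\begin{proof}
Choose $p$ with $\sigma_{\per}(T)\subset\Gamma_p$. Let $n$ be large, and let $c_0$, $k$ and $S$ be as in the proof of Theorem~\ref{thm:harnack}. Put $m:=n-pk\ge n/2$. For $x\in E_+$ write $T^mx=y+v$ with $y=Q_1(S)^kw$ as before.

The coefficients of $z^kQ_1(z)^k$ are at most $k^{-1/2}$, and they vanish outside the degrees $k,\dots,2k$. In these degrees, $(1+z+\dots+z^{2k})Q_1(z)^k$ has coefficient $1$. Hence
\[
T^nx-S^kv=S^ky\le k^{-1/2}\sum_{j=0}^{2k}S^jy\le k^{-1/2}\sum_{j=0}^{2n}T^jx\le8k^{-1/2}R(1+\tfrac1n,T)x .
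\]
The term $S^kv$ is exponentially small, while $\|R(1+\frac1n,T)\|\ge n$.
\end{proof}

\begin{remarks}
(a) The vectors to which Theorem~\ref{thm:ratio}(b) applies are dense in $E_+$. Indeed, choose positive unit vectors $x_n$ with $\|T^nx_n\|\ge\frac12$, and consider $x+\varepsilon\sum_nn^{-2}x_n$ for $x\in E_+$ and $\varepsilon>0$. Some hypothesis on the orbit is needed, because $T$ may have a direct summand of smaller spectral radius with arbitrary behaviour.

(b) The exponent $\delta^2n$ in Theorem~\ref{thm:harnack} has the right order. Let $T$ be the mean of the identity and the right shift on $\ell^1(\bbZ)$, and let $x$ be the unit vector at $0$. At the site $s$, the ratio of $T^{n+1}x$ and $T^nx$ is $(n+1)/(2(n+1-s))$. For small $\delta$ it exceeds $1+2\delta$ when $s\ge n/2+2\delta n$, and these sites carry a mass of at least $e^{-O(\delta^2n)}$ if $\delta\ge n^{-1/2}$. This example also shows that $T^nx/\|T^nx\|$ need not converge.

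(c) Theorem~\ref{thm:ratio}(c) contains assertion~\ref{known:ratios}(a). There is a strictly positive function $\varphi$ with $P\varphi\le\rho\varphi$ \cite[Chapter~6]{Seneta}. On the $\ell^\infty$-space with unit $\varphi$ the operator $T=P/\rho$ has spectral radius $1$, and $\|P^j-\varepsilon I\|\le\rho^j-\varepsilon$ for $j=N,N+1$. So each $\lambda\in\sigma_{\per}(T)$ satisfies $\lambda^N=\lambda^{N+1}=1$.
\end{remarks}

The following example shows that both positivity and the lattice structure are essential in Theorem~\ref{thm:ratio}.

\begin{example}\label{ex:hilbert}
There is an operator $X$ on a Hilbert space $H$ with $r(X)=1$ and $\sigma_{\per}(X)=\{1\}$ such that $\limsup\|X^{n+1}\|/\|X^n\|\ge2$.

For integers $n_j\ge2$, put $\theta_j=\pi/n_j$, $\eta_j=n_j^{-1/2}$ and
\[
R_j=\begin{pmatrix}\cos\theta_j&n_j\sin\theta_j\\-n_j^{-1}\sin\theta_j&\cos\theta_j\end{pmatrix},\qquad G_j=\exp\big(\eta_j(2V_j-I)\big),\qquad X_j=R_j\otimes G_j .
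\]
Here $V_j$ is the nilpotent shift on a Euclidean space, whose dimension is taken so large that $\|G_j^{n_j}\|\ge\frac12e^{\sqrt{n_j}}$. We have
\[
R_j^{n_j}=-I,\quad\|R_j\|\ge2,\quad\|R_j^n\|\le1+\pi n,\quad\|G_j^n\|\le e^{\eta_jn},\quad\|G_j^{-1}\|\le e^{3\eta_j}.
\]
Since $r(X_i)<1$, we can choose the $n_j$ recursively such that $n_{j+1}\ge n_j^2$ and $\|X_i^{n_j}\|\le1$ for $i<j$. Let $X:=\bigoplus_jX_j$.

With $J=\left(\begin{smallmatrix}1&\pi\\0&1\end{smallmatrix}\right)$ we have $\|X_j-J\otimes I\|\to0$. Hence $\sigma(X)$ consists of $1$ and the points $e^{-\eta_j\pm i\theta_j}$. For $i>j$ we have $\|X_i^{n_j}\|\le e(1+\pi n_j)$. So for large $j$ we obtain $\|X^{n_j}\|=\|G_j^{n_j}\|$, whereas $\|X^{n_j+1}\|\ge2e^{-3\eta_j}\|G_j^{n_j}\|$.

The completely positive map $\Phi(Y)=XYX^*$ on $\calL(H)$ satisfies $\|\Phi^n\|=\|X^n\|^2$, and its spectrum is contained in $\{\lambda\overline\mu|\,\lambda,\mu\in\sigma(X)\}$. So $\Phi$, too, has peripheral spectrum $\{1\}$ and violates the conclusion of Theorem~\ref{thm:ratio}(a).
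\end{example}

\section{Time derivatives of positive analytic semigroups}\label{section:semigroups}

For an analytic semigroup we can split orbits on every time scale, and choosing the scale optimally leads to a differential inequality.

\begin{theorem}\label{thm:semigroup}
For each $M\ge1$ there is a constant $C$ with the following property. Let $(S(t))_{t\ge0}$ be a positive analytic $C_0$-semigroup with generator $A$ on a complex Banach lattice $E$, and assume that $\|S(t)\|\le M$ and $\|tAS(t)\|\le M$ for all $t>0$. Let $x\in E_+$ and $x'\in E'_+$ have norm at most $1$, and put $F(t):=\langle x',S(t)x\rangle$. Then either $F=0$, or $F>0$ on $(0,\infty)$ and
\begin{align}\label{eq:li-yau}
t\,|F'(t)|\le C\,F(t)\log\frac{eM}{F(t)}\qquad\text{for all }t>0 .
\end{align}
In the second case we have, for all $s,t>0$,
\begin{align}\label{eq:doubling}
\log\frac{eM}{F(s)}\le\max\Big(\frac st,\frac ts\Big)^C\log\frac{eM}{F(t)} .
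\end{align}
\end{theorem}

The alternative itself is classical, compare \cite[Theorem~C-III-3.2]{Nagel}; the point is the estimate. Analyticity and $F\ge0$ cannot account for it, since a bounded analytic function which is non-negative on $(0,\infty)$ can have double zeros there. The Gaussian semigroup, tested on two distant sets, shows that the logarithm is needed.

\begin{proof}
Let $N:=\lceil48eM^3\rceil$ and $\eta:=12M^2/N$, so that $4M\eta\le e^{-1}$. For $\tau>0$, to be chosen later, put
\[
S:=S(\tau),\qquad U:=\frac1\tau\int_0^\tau S(s)\,ds,\qquad K:=U^2Q_1(S).
\]
Then $K=\int S(s)\,d\kappa(s)$ for a probability measure $\kappa$ on $[0,3\tau]$, and $\|K^j\|\le M$ for all $j$.

\emph{Step 1. We decompose one block.} For $z\in E_+$ let
\[
u:=\int_{(N-3)\tau}^{N\tau}|AS(s)z|\,ds\qquad\text{and}\qquad z_1:=\big(S(N\tau)z-u\big)^+ .
\]
Then $\|u\|\le6M\|z\|/N$ and $\|z_1\|\le M\|z\|$. For $s\in[0,3\tau]$ we have $|S(N\tau)z-S(N\tau-s)z|\le u$, and hence
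\[
S(N\tau-s)z-2u\le z_1\le S(N\tau-s)z .
\]
Apply $S(s)$ and integrate with respect to $\kappa$. This gives $S(N\tau)z=Kz_1+z_0$, where $0\le z_0\le2Ku$ and so $\|z_0\|\le\eta\|z\|$.

\emph{Step 2. We iterate.} Let $h\ge32$ be an integer and put $k:=32h$. Starting from $x$ and applying Step 1 $2k$ times, we obtain
\[
S(2kN\tau)x=\sum_{\alpha\in\{0,1\}^{2k}}K^{|\alpha|}x_\alpha,\qquad x_\alpha\ge0,\qquad\|x_\alpha\|\le M^{|\alpha|}\eta^{2k-|\alpha|},
\]
where $|\alpha|$ is the number of ones in $\alpha$. The terms with $|\alpha|<k$ have total norm at most $M4^k(M\eta)^k\le Me^{-k}$. Therefore
\[
S(2kN\tau)x=y+v,\qquad y=K^kw,\qquad w,v\in E_+,\qquad\|v\|\le Me^{-k}.
\]
Since $0\le y\le S(2kN\tau)x$, we have $\|S^jy\|\le M$ for all $j\ge0$.

\emph{Step 3. We estimate the derivative of $y$.} Write $y=U^2y_0$ with $y_0\in E_+$. The operators $SU$ and $(I+S)U^2$ are integrals of the semigroup against non-negative densities. Both densities equal $1/\tau$ on $[\tau,2\tau]$, and the first vanishes elsewhere. Hence $SUy_0\le(I+S)y$. As $\tau AU=S-I$, it follows that
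\[
|\tau ASy|=|(S-I)SUy_0|\le(I+S)^2y ,
\]
and so
\[
|\tau AS^{h+1}y|\le S^hy+2S^{h+1}y+S^{h+2}y .
\]
We also have $y=Q_1(S)^kU^{2k}w$. Lemma~\ref{lem:smooth} thus yields
\[
|S^{h+1}y-S^hy|\le\tfrac12(S^hy+r),\qquad\text{where }r:=e^{-h/64}(y+S^{2h+1}y).
\]
Consequently $S^hy\le2S^{h+1}y+r$ and $S^{h+2}y\le\frac32S^{h+1}y+\frac12Sr$. Altogether,
\begin{align}\label{eq:derivative}
|\tau AS^{h+1}y|\le6S^{h+1}y+r+\tfrac12Sr,\qquad\|r+\tfrac12Sr\|\le3Me^{-h/64}.
\end{align}

\emph{Step 4. We choose the time scale.} Given $t>0$, let $\tau:=t/(2kN+h+1)$. Then $S(t)x=S^{h+1}y+S^{h+1}v$ and $\|\tau AS^{h+1}v\|\le M^2e^{-k}$. By \eqref{eq:derivative},
\[
\tau|F'(t)|\le6F(t)+4M^2e^{-h/64}.
\]
If $F(t)>0$, take $h:=\lceil64\log(eM^2/F(t))\rceil$; this is at least $64$ because $F\le M$. We obtain
\[
t\,|F'(t)|\le8\,(64Nh+h+1)\,F(t).
\]
Since $\log(eM^2/F(t))\le(1+\log M)\log(eM/F(t))$, this is \eqref{eq:li-yau} with a constant that depends only on $M$.

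On every interval on which $F>0$, the function $\ell:=\log(eM/F)$ thus satisfies $|\ell'(t)|\le C\ell(t)/t$. Integration gives \eqref{eq:doubling} on such an interval. In particular, $F$ cannot tend to $0$ at an endpoint which lies in $(0,\infty)$. So $F$ is either zero or strictly positive on $(0,\infty)$.
\end{proof}

\begin{corollary}
There is an absolute constant $C$ such that the minimal heat kernel of every connected Riemannian manifold satisfies
\[
t\,\big|\partial_t\log p_t(\xi,\zeta)\big|\le C\Big(1+\log\frac{\sqrt{p_{t/2}(\xi,\xi)\,p_{t/2}(\zeta,\zeta)}}{p_t(\xi,\zeta)}\Big)
\]
for all $t>0$ and all points $\xi,\zeta$.
\end{corollary}

\begin{proof}
The heat semigroup is a positive self-adjoint contraction semigroup on $L^2$, so the spectral theorem allows us to take $M=1$. Let $x$ and $x'$ be the $L^2$-normalisations of $p_{t/4}(\xi,\cdot)$ and $p_{t/4}(\zeta,\cdot)$. Then
\[
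F(s)=\frac{p_{s+t/2}(\xi,\zeta)}{\sqrt{p_{t/2}(\xi,\xi)\,p_{t/2}(\zeta,\zeta)}} .
\]
Evaluate \eqref{eq:li-yau} at $s=t/2$.
\end{proof}

Estimates of this shape, which also control the spatial gradient, are due to Li and Yau \cite{LiYau} and Hamilton \cite{Hamilton} under curvature assumptions. In the self-adjoint case, the lower bound for $F'$ is a continuous-time counterpart of assertion~\ref{known:ratios}(b). Theorem~\ref{thm:semigroup} shows that for the time derivative neither geometry nor symmetry is needed.

\appendix

\section{Two facts about binomial distributions}

The first lemma is the usual extraction of a Bernoulli part.

\begin{lemma}\label{lem:bernoulli}
Let $f$ be a probability polynomial which is not a monomial, and let $d\in\bbN$ be a multiple of $\gap(f)$. There is $\gamma>0$ such that, for all large $k$,
\[
f^k=Q_d^{\lfloor\gamma k\rfloor}g_k+h_k .
\]
Here $g_k$ and $h_k$ are polynomials with non-negative coefficients and of degree at most $k\deg f$, we have $g_k(1)\le1$, and $(h_k(1))$ is exponentially small.
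\end{lemma}

\begin{proof}
We can write $d=\sum_{\nu=1}^L(i_\nu-j_\nu)$, where $i_\nu$ and $j_\nu$ are exponents occurring in $f$ and repetitions are allowed. With $j:=\sum_\nu j_\nu$, both $j$ and $j+d$ occur in $f^L$. So $f^L=\theta z^jQ_d+(1-\theta)f_1$ for some $\theta\in(0,1)$ and some probability polynomial $f_1$. For $k\ge L$ and $l:=\lfloor k/L\rfloor$,
\[
f^k=f^{k-Ll}\sum_{i=0}^l\binom li\theta^i(1-\theta)^{l-i}z^{ij}Q_d^if_1^{l-i}.
\]
Let $h_k$ consist of the terms with $i<\theta l/2$. Then $h_k(1)\le e^{-\theta l/8}$ by the Chernoff bound. In all other terms we have $i\ge\gamma k$ with $\gamma:=\theta/(4L)$, so we can factor out $Q_d^{\lfloor\gamma k\rfloor}$.
\end{proof}

\begin{lemma}\label{lem:binomial}
Let $k,h\in\bbN$ satisfy $\sqrt k\le h\le k/8$. Put $b(s):=2^{-k}\binom ks$ for $0\le s\le k$ and $b(s):=0$ for all other $s\in\bbZ$. Then, for $0\le s\le k+1$,
\[
|b(s-1)-b(s)|\le\frac{16h}k\Big(b(s)+e^{-h^2/(2k)}\big(b(s+h)+b(s-1-h)\big)\Big).
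\]
\end{lemma}

\begin{proof}
If $|2s-k-1|<4h$, then $1\le s\le k$ and $k+1-s>k/4$. Hence
\[
|b(s-1)-b(s)|=\frac{|2s-k-1|}{k+1-s}\,b(s)\le\frac{16h}k\,b(s).
\]

Now let $2s-k-1\ge4h$. For $1\le t\le k+1$ we have $b(t)=(1-u_t)b(t-1)$, where $u_t:=(2t-k-1)/t$. Put $u:=u_s$. Then $u\ge2h/k$, and $u_t\ge u/2$ for $s-h\le t\le s$. Therefore
\[
0\le b(s-1)-b(s)=u\,b(s-1)\le ue^{-uh/2}\,b(s-1-h).
\]
Since $ue^{-uh/4}\le4/h\le4h/k$ and $e^{-uh/4}\le e^{-h^2/(2k)}$, the assertion follows in this case.

The case $2s-k-1\le-4h$ reduces to the previous one by the substitution $s\mapsto k+1-s$ and the symmetry $b(s)=b(k-s)$.
\end{proof}

\end{document}
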